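\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gain}{gain}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Scaling Algorithm for M-Convex Intersection\\ with Subcubic Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study M-convex intersection, the problem of minimizing the sum of two M-convex functions on $\Z^n$ given by value oracles. It includes minimum cost submodular flow, weighted polymatroid intersection, and welfare maximization for strong substitutes valuations. We show that an exact minimizer can be found with $n^{11/4}\log^{O(1)}(nKW)$ value queries, where $K$ bounds the coordinates of the points in the domains and $W$ bounds the integer function values.
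\end{abstract}

\section{Introduction}

An instance of M-convex intersection consists of two M-convex functions $f_1,f_2\colon\Z^n\to\Z\cup\{+\infty\}$ whose domains intersect, and the task is to minimize $f_1+f_2$. Each function is given by a value oracle and one point of its domain. The domains lie in $[-K,K]^n$ and the finite values lie in $[-W,W]$, where $n,K,W\ge2$. We seek an exact solution with few value queries, and $\tO$ hides factors polynomial in $\log(nKW)$.

The problem is equivalent to M-convex submodular flow \cite{Mur99}, a central problem of discrete convex analysis \cite{Mur03}. It extends weighted matroid intersection in two directions, since coordinates may take many values and costs need not be separable. It is also used to compute equilibria in markets with many units of each good \cite{MT03}. Polynomial time scaling algorithms were given in \cite{IS02,IMM05}, the faster of which makes $\tO(n^6)$ queries. Cutting plane methods \cite{LSW15,PW20} reduce the problem to $\tO(n)$ minimizations of a single M-convex function. With the minimization algorithms of \cite{Shi04,Tam05}, this takes $\tO(n^4)$ queries, and it takes $\tO(n^3)$ when a nearly quadratic minimization routine is used. The cubic bound is a natural limit for this approach, because the local test that a point is a minimizer already involves about $n^2$ values. The scaling algorithms for matroid intersection \cite{FZ95,SI95,EN26} gain their speed from short augmenting paths. Those arguments use the fact that each coordinate changes by at most one, and they lose a factor polynomial in $K$ on general domains. We obtain a subcubic bound for the general problem with polylogarithmic dependence on $K$ and $W$. To our knowledge, it is the first such bound, even for linear costs. Table~\ref{tab:bounds} compares it with earlier work.

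\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
Regime & Queries & Reference\\
\hline\hline
Linear costs, exchange capacity oracle & $O(n^4\log K)$ & \cite{FIM02}\\ \hline
Domains in $\{0,1\}^n$ & $\tO(n^3)$ & \cite{Mur96,PW20}\\ \hline
General & $\tO(n^6)$ & \cite{IMM05}\\ \hline
General & $\tO(n^4)$ & \cite{LSW15}+\cite{Shi04,Tam05}\\ \hline
General & $\tO(n^{11/4})$ & \textbf{This work}\\ \hline
\end{tabular}
\caption{Exact algorithms for M-convex intersection.}\label{tab:bounds}
\end{table}

\begin{thm}\label{thm:main}
A minimizer of $f_1+f_2$ can be found with $\tO(n^{11/4})$ value queries. The algorithm is deterministic if only queries are counted. It has a randomized implementation with the same query bound that runs in time polynomial in $n$, $\log K$ and $\log W$ and succeeds with high probability.
\end{thm}

The subcubic bound is on the queries, not on the arithmetic between them. Section~\ref{sec:apps} gives consequences for submodular flows and markets.

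We use several ideas from earlier work. Thin layer arguments go back to flow algorithms such as \cite{ET75}, and Ene and Nguyen \cite{EN26} update prices across a thin layer that is not a cut in weighted matroid intersection. We also use the center of gravity method \cite{BV04}, the auction method \cite{Ber88} with two prices per element as in \cite{FZ95,SI95}, and the successive shortest path algorithm \cite{MM03}.

\subsection{Algorithm overview}

We keep one point in each of the two domains, together with prices $p$. The excess $k$ counts the units by which the points differ, and the error $E$ measures how far they are from being optimal for the prices. The first stage is a scaling algorithm that makes the error negligible while tolerating an excess of $\tO(n^{3/4})$ (Section~\ref{sec:main}). The second stage removes this excess at a cost of $O(n^2)$ queries per unit.

Let $q\approx n^{1/4}$. The first stage has $\tO(q)$ rounds. For a penalty $\lambda$, a round either lowers $E+\lambda k$ by about $\lambda k/q$, or finds a useful price update. It runs a cutting plane method over the price changes $z\in[0,\lambda]^n$. Any change of the two points that gains about $\lambda k/q$ at prices $p+z$ is a cutting plane. Asking for only a $1/q$ fraction of the possible progress multiplies the number of cutting planes by $q$. We show that it divides the amortized cost of each by $q^2$.

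Given $z$, divide $[0,\lambda]$ into $q$ equal layers and pick one whose neighborhood contains $\tO(n/q)$ coordinates. If little can be gained by moving units across this layer, raising the prices above it is a useful update. Otherwise we need to find such a move. Moves within the neighborhood involve only $\tO(n^2/q^2)$ pairs of coordinates. The difficulty is with moves that start or end far from the layer.

For these we use the fact that a long move is insensitive to small changes in $z$. We give a cutting plane method whose query points have small total squared displacement (Section~\ref{sec:cut}). For each length scale, we occasionally compute the best long move in which no coordinate changes by much. If it gains a lot, it forces the later query points far away, which cannot happen often. If it gains little, it identifies a small set of coordinates that every good long move must touch. Until $z$ has moved far, we search only from this set and from the few coordinates whose prices have changed substantially (Section~\ref{sec:layer}).

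The cutting plane method outputs a fractional point, which we round with an auction (Section~\ref{sec:round}). The tolerated excess is what lets this auction use a large price increment. Each part of a round takes $\tO(n^{5/2})$ queries.

\section{Preliminaries}

\subsection{M-convex definitions and facts}

Let $V$ be a finite set with unit vectors $e_v$. A function $g\colon\Z^V\to\R\cup\{+\infty\}$ with nonempty domain is \emph{M-convex} if it satisfies the \emph{exchange axiom}: for $x,y\in\dom g$ and $u$ with $x_u>y_u$, there is $v$ with $x_v<y_v$ such that
\[
g(x)+g(y)\ge g(x-e_u+e_v)+g(y+e_u-e_v).
\]
All points of $\dom g$ have the same coordinate sum.

\begin{prop}[standard facts {\cite[Chapters 6 and 8]{Mur03}}]\label{prop:facts}
Let $g$ be M-convex.
\begin{enumerate}
\item M-convexity is preserved by translation, by $x\mapsto-x$, and by direct sums. It is also preserved by restricting to an integer box and by adding a separable convex function, if the domain stays nonempty.
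\item A point $x\in\dom g$ is a minimizer if and only if $g(x)\le g(x-e_u+e_v)$ for all $u,v$.
\item If $\dom g$ is bounded, then $w\mapsto\max_x\{\ip wx-g(x)\}$ is submodular on $\R^V$.
\item Let $\bar x=\sum_s\omega_sx_s$ be a convex combination of points of $\dom g$. Then $\bar x$ is also a convex combination of integer points between $\lfloor\bar x\rfloor$ and $\lceil\bar x\rceil$ whose average value is at most $\sum_s\omega_sg(x_s)$.
\end{enumerate}
\end{prop}

\begin{lem}[Relaxing one bound]\label{lem:relax}
Let $y$ minimize an M-convex function $g$ on an integer box $Q$. Obtain $Q'$ by increasing the upper bound of coordinate $u$ by one, and suppose that $g$ has a minimizer on $Q'$. Then $y$ or some $y+e_u-e_v$ is such a minimizer. If the lower bound is decreased by one instead, the same holds with $y-e_u+e_v$.
\end{lem}
\begin{proof}
Let $y'$ minimize $g$ on $Q'$. If $y'\in Q$, then $y$ is also a minimizer. Otherwise $y'_u>y_u$, and the exchange axiom gives points $y'-e_u+e_v\in Q$ and $y+e_u-e_v\in Q'$. The first is no better than $y$, so the second is no worse than $y'$. The other case is symmetric.
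\end{proof}

\begin{lem}[Splitting]\label{lem:split}
If $g$ is M-convex, so is the function on two copies of $V$ that equals $g(\xi+\eta)$ for $\xi\le0\le\eta$ and $+\infty$ elsewhere.
\end{lem}
\begin{proof}
Take two points, the first of which is larger at a copy of $u$. If the total of the two copies of $u$ is also larger, the exchange axiom for $g$ gives a $v$ whose total is smaller. We exchange with a copy of $v$ that is smaller. Otherwise the other copy of $u$ is smaller, and exchanging the two copies changes neither value. In both cases the sign constraints are preserved.
\end{proof}

\subsection{Reduction to a single function}

Let $V=[n]\times\{1,2\}$. For $x=(x^1,x^2)\in\Z^V$, define
\[
f(x)=f_1(x^1)+f_2(-x^2),\qquad b(x)=x^1+x^2,\qquad k(x)=\sum_i\max\{b_i(x),0\}.
\]
The function $f$ is M-convex, and we must minimize it subject to $b(x)=0$. We call $b(x)$ the \emph{imbalance} and $k(x)$ the \emph{excess}, and we use the same notation for fractional points. The domains of $f_1$ and $f_2$ intersect, so $\sum_ib_i(x)=0$ on $\dom f$. Hence $\|b(x)\|_1=2k(x)\le2nK$. Moreover, for $\lambda\ge0$,
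\begin{equation}\label{eq:box}
\max_{z\in[0,\lambda]^n}\ip z{b(x)}=\lambda k(x).
\end{equation}
A point of $\dom f$ is \emph{extreme} if it minimizes $f$ among the points with the same imbalance.

\begin{prop}[successive shortest paths]\label{prop:ssp}
Given an extreme point $x$, a minimizer of $f$ subject to $b=0$ can be found with $O((k(x)+1)n^2)$ queries and polynomial time per unit of excess.
\end{prop}

This is the successive shortest path algorithm of \cite{MM03}; see also \cite[Section 10.4]{Mur03}. Each iteration evaluates all single exchanges and lowers the excess by one. It needs initial prices $p$ such that $x$ minimizes $f+\ip pb$. These exist by the M-convex intersection theorem \cite[Theorem 8.17]{Mur03}, and they solve the difference constraints given by Proposition~\ref{prop:facts}(2).

\subsection{Price formulation}\label{sec:prices}

For prices $p\in\R^n$, write $p_v=p_i$ when $v\in V$ is a copy of $i$. Define the Lagrangian and the \emph{error} by
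\[
L(x,p)=f(x)+\ip p{b(x)},\qquad E(x,p)=L(x,p)-\min_yL(y,p).
\]
Fix $x\in\dom f$ and $p$. A \emph{move} is a vector $\delta$ with $x+\delta\in\dom f$. Its coordinates sum to zero, and its \emph{mass} is $|\delta|=\|\delta\|_1/2\le2nK$. It is a move \emph{from $U$ to $T$} if its negative coordinates lie in $U$ and its positive coordinates lie in $T$. The sets $U,T\subseteq V$ may overlap. For $w\in\R^n$, let
\[
\gain_w(\delta)=L(x,p+w)-L(x+\delta,p+w)=\gain_0(\delta)-\sum_{v\in V}w_v\delta_v,
\]
and let $\Gamma_w(U,T)$ be the largest $\gain_w$ of a move from $U$ to $T$. This quantity is nonnegative and does not change when a constant is added to all entries of $w$. Also $\Gamma_w(V,V)=E(x,p+w)$.

The second part of the next lemma bounds the effect of a price update. It requires no optimality of $x$, and the old error appears with coefficient one.

\begin{lem}[Gain inequalities]\label{lem:gain}
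\leavevmode
\begin{enumerate}
\item $\Gamma_w(U\cup U',T)\le\Gamma_w(U,T)+\Gamma_w(U',T)$, and likewise in the second argument.
\item If $a\in[0,d]^n$, $U=\{v:a_v>0\}$ and $T=\{v:a_v<d\}$, then
\[
E(x,p+a)\le E(x,p)+\Gamma_a(U,T).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Write $\delta=\delta^+-\delta^-$ for the positive and negative parts. For $\alpha\le\beta$ in $\R^V$, let
\[
h(\alpha,\beta)=\max_\delta\{\gain_0(\delta)+\ip\alpha{\delta^-}-\ip\beta{\delta^+}\}.
\]
Since $\alpha\le\beta$, this is also the maximum of $\gain_0(\xi+\eta)-\ip\alpha\xi-\ip\beta\eta$ over integer vectors $-2K\le\xi\le0\le\eta\le2K$. By Lemma~\ref{lem:split} and Proposition~\ref{prop:facts}(3), $h$ is submodular. Taking limits, we may allow entries $-\infty$ in $\alpha$ and $+\infty$ in $\beta$. Then $\Gamma_w(U,T)=h(\alpha,\beta)$, where $\alpha$ is $w$ on $U$ and $-\infty$ elsewhere, and $\beta$ is $w$ on $T$ and $+\infty$ elsewhere. Submodularity and nonnegativity give the first part.

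For the second part, submodularity gives
\begin{align*}
\Gamma_a(V,V)+\Gamma_0(U,V)&\le\Gamma_0(V,V)+\Gamma_a(U,V),\\
\Gamma_{d\mathbf1}(U,T)+\Gamma_a(U,V)&\le\Gamma_{d\mathbf1}(U,V)+\Gamma_a(U,T).
\end{align*}
In each line, the arguments of $h$ on the left are the join and the meet of those on the right. The first line uses $a=0$ outside $U$, and the second uses $a=d$ outside $T$. Add the two lines and use $\Gamma_{d\mathbf1}=\Gamma_0\ge0$.
\end{proof}

\section{The main algorithm}\label{sec:main}

Let $q$ be the power of two with $n^{1/4}\le q<2n^{1/4}$, and set
\[
\ell=\log_2q,\qquad\kappa=1+\lceil\log_2(2nK)\rceil,\qquad\chi=10\ell\kappa.
\]
Sections~\ref{sec:move}--\ref{sec:round} construct the following procedure.

\begin{prop}[One round]\label{prop:round}
Let $x\in\dom f$ and $p\in\Z^n$. Let $\lambda,\tau$ be powers of two with $\lambda\ge q$ and $\tau\ge\max\{\lambda q^2,2nK\}$. Suppose that these numbers and the finite values of $f$ are polynomially bounded in $nKW$. Put $d=\lambda/q$. With $\tO(n^{5/2})$ queries, $\textsc{Round}(x,p,\lambda,\tau)$ returns one of the following:
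\begin{enumerate}
\item a point $x'$ with $E(x',p)+\lambda k(x')\le E(x,p)+\lambda k(x)-\tau/4$;
\item an integer price update $a\in[0,d]^n$ with
\begin{equation}\label{eq:update}
\ip a{b(x)}\ge dk(x)-2\tau,\qquad E(x,p+a)\le E(x,p)+\chi\tau.
\end{equation}
\end{enumerate}
\end{prop}

To keep the prices integral, we first multiply $f$ by $\Lambda=(nKW)^C$, where $C$ is a sufficiently large integer constant. From now on $f$ denotes the scaled function. Let
\[
B=\lceil\log_2(4W\Lambda)\rceil,\qquad k_0=20B\chi q^3=\tO(n^{3/4}).
\]
Algorithm~\ref{alg:main} has at most $B$ scaling phases. Phase $i$ ends when the excess is at most $ik_0$. Because this allowance grows, the final point of one phase limits the number of price updates in the next.

\begin{algorithm}[tbh]
\caption{Main algorithm for M-convex intersection}\label{alg:main}
\begin{algorithmic}[1]
\State $p\gets0$; $\tau\gets2^B$; $i\gets1$.
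\While{$\tau\ge8nK$}
  \State $G\gets10B\chi q\tau$; $\lambda\gets q$.
  \State $x\gets$ a minimizer of $L(\cdot,p)$. \Comment{Corollary~\ref{cor:min}}
  \While{$k(x)>ik_0$}
    \State Double $\lambda$ as long as $\lambda k(x)<G$.
    \State Call $\textsc{Round}(x,p,\lambda,\tau)$. Set $x\gets x'$ or $p\gets p+a$ according to its output.
  \EndWhile
  \State $\tau\gets\tau/2$; $i\gets i+1$.
\EndWhile
\State \Return the result of Proposition~\ref{prop:ssp} applied to $x$.
\end{algorithmic}
\end{algorithm}

\begin{lem}[One scaling phase]\label{lem:phase}
Every phase makes at most $80B^2\chi q$ calls to \textsc{Round}, all with valid inputs, and ends with $E(x,p)\le2BG$.
\end{lem}
\begin{proof}
Initially $\lambda q^2=q^3\le8nK\le\tau$. A doubling occurs only if $\lambda k_0<G$, so afterwards $\lambda<2G/k_0=\tau/q^2$. Thus the conditions on $\lambda$ and $\tau$ hold, and a phase has at most $B-1$ doublings.

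Let $y$ be the final point of phase $i-1$. For $i=1$, let $y$ be any point of $\dom f$ with $b(y)=0$. Then $k(y)\le(i-1)k_0$, and $E(y,p)\le4BG$ at the start of phase $i$. For $i=1$ this holds because $E(y,0)\le4W\Lambda$. For later phases it holds by induction, since $G$ is halved. Consider the nonnegative potential
\[
\Pi=E(x,p)+\lambda k(x)+\tfrac14E(y,p).
\]
It starts at no more than $qnK+BG\le(B+1)G$, and each doubling adds less than $G$. Its initial value and all these increases therefore total at most $2BG$.

A round that returns a point lowers $\Pi$ by at least $\tau/4$. Consider a round that returns a price update $a$. Since $k(x)>ik_0$, we have $k(x)-k(y)\ge k(x)/B$. By \eqref{eq:box} and \eqref{eq:update}, the difference $E(y,p)-E(x,p)=L(y,p)-L(x,p)$ changes by
\[
\ip a{b(y)-b(x)}\le d\,(k(y)-k(x))+2\tau\le-\frac{G}{qB}+2\tau\le-9\chi\tau.
\]
The error of $x$ grows by at most $\chi\tau$. Hence the error of $y$ falls by at least $8\chi\tau$, and $\Pi$ falls by at least $\chi\tau$.

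It follows that there are at most $8BG/\tau=80B^2\chi q$ rounds and that $E(x,p)\le\Pi\le2BG$ throughout. Each round changes a price by at most $2^B$, so the prices remain polynomially bounded.
\end{proof}

\begin{lem}[End of the first stage]\label{lem:extreme}
After the last phase, $x$ is extreme and $k(x)\le Bk_0$.
\end{lem}
\begin{proof}
The bound on the excess is the stopping rule. The last phase has $\tau<16nK$, so $E(x,p)\le320B^2\chi qnK<\Lambda$ when $C$ is large enough. If $b(y)=b(x)$, then $f(y)-f(x)=L(y,p)-L(x,p)>-\Lambda$. All finite values of $f$ are multiples of $\Lambda$, so $f(y)\ge f(x)$.
\end{proof}

\section{Finding a move of large gain}\label{sec:move}

We approximate $\Gamma_w(U,T)$ with a number of queries nearly proportional to the number of pairs in $U\times T$. The routine takes long steps in exchange directions, as in the steepest descent algorithm of \cite{OS25}, but it does not look for a steepest direction.

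For a threshold $\theta>0$, a \emph{sweep} starts from $\delta=0$ and handles the elements $u\in U$ one at a time. For each $v\in T\setminus\{u\}$ in turn, it adds $e_v-e_u$ to $\delta$ as long as doing so increases $\gain_w(\delta)$ by more than $\theta$. Let $\mu(\theta)$ be the total number of additions. The resulting move has gain at least $\theta\mu(\theta)$.

\begin{lem}[One sweep]\label{lem:sweep}
A sweep takes $O(|U||T|\log K)$ queries. Among the moves from $U$ to $T$, some maximizer of $\gain_w(\delta)-\theta|\delta|$ has mass at most $\mu(\theta)$.
\end{lem}
\begin{proof}
Define
\[
g(\xi,\eta)=-\gain_w(\xi+\eta)+\theta\sum_{v\in T}\eta_v\qquad(\xi\in\Z_{\le0}^U,\ \eta\in\Z_{\ge0}^T),
\]
with value $+\infty$ when $\xi+\eta$ is not a move. By Lemma~\ref{lem:split}, this is an M-convex function on the disjoint union of $U$ and $T$. Its sublevel sets are finite, and its minimizers are the pairs $(-\delta^-,\delta^+)$ for the maximizers $\delta$ in the statement. The sweep maintains a point $y=(\xi,\eta)$ and adds $e_v-e_u$ while $g$ decreases.

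For $u\in U$ and $v,v'\in T$, the exchange axiom gives
\[
g(y+e_v+e_{v'}-2e_u)+g(y)\ge g(y+e_v-e_u)+g(y+e_{v'}-e_u).
\]
The case $v=v'$ shows that $g$ is convex in the direction $e_v-e_u$, so each pair can be handled by binary search. The case $v\ne v'$ shows that later additions from $u$ cannot make an earlier pair profitable again. Adding to the two copies of the same element increases $g$ by $\theta$. Thus, when $u$ is finished,
\begin{equation}\label{eq:row}
g(y+e_v-e_u)\ge g(y)\quad\text{for all }v\in T.
\end{equation}

At any time, let $Q$ be the box of points that are at least $y$ on $T$, at most $y$ on the unfinished elements of $U$, and equal to $y$ on the finished elements. Let $\sigma$ be the least sum of $T$-coordinates of a minimizer of $g$ on $Q$. Initially $\sigma$ is the least mass of a maximizer. At the end $Q\cap\dom g=\{y\}$, so $\sigma=\mu(\theta)$. It remains to show that $\sigma$ never decreases.

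An addition of $e_v-e_u$ tightens the upper bound at $u$ and the lower bound at $v$. Start from a minimizer on the new box and relax these bounds using Lemma~\ref{lem:relax}. We reach a minimizer on the old box by at most two exchanges. The first increases coordinate $u$ and the second decreases coordinate $v$, so neither increases the sum over $T$. Hence the old value of $\sigma$ is at most the new one.

When $u$ is declared finished, let $y'$ be a minimizer attaining the old value of $\sigma$. If $y'_u<y_u$, the exchange axiom for $y,y',u$ gives a coordinate $v$ with $y_v<y'_v$, so $v\in T$. By \eqref{eq:row}, the point $y'+e_u-e_v\in Q$ is a minimizer with a smaller sum over $T$, a contradiction. So $y'$ lies in the new box, and $\sigma$ is unchanged.
\end{proof}

\begin{lem}[Approximate best move]\label{lem:move}
With $\tO(|U||T|)$ queries, one can find a move $\delta$ from $U$ to $T$ with $\gain_w(\delta)\ge\Gamma_w(U,T)/\kappa$.
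\end{lem}
\begin{proof}
Let $\varphi(\theta)$ be the maximum of $\gain_w(\delta)-\theta|\delta|$ over these moves. Let $\theta_0\ge0$ be the largest gain of such a move of mass at most one. For positive $\theta\ge\theta_0$, the sweep adds nothing, so $\varphi(\theta)=0$ by Lemma~\ref{lem:sweep}. If $\theta_0=0$, this gives $\Gamma_w(U,T)=0$.

Otherwise, run a sweep for each $\theta_i=2^{-i}\theta_0$ with $1\le i\le\kappa-1$. Lemma~\ref{lem:sweep} gives $\varphi(\theta_i)\le\varphi(\theta_{i-1})+\theta_i\mu(\theta_i)$. All masses are at most $2nK$, so $\varphi(0)\le\varphi(\theta_{\kappa-1})+\theta_0$. Therefore
\[
\Gamma_w(U,T)=\varphi(0)\le\theta_0+\sum_{i=1}^{\kappa-1}\theta_i\mu(\theta_i).
\]
Each of these $\kappa$ terms is at most the gain of a move that we have found. Return the best one.
\end{proof}

The proof applies to any M-convex function whose domain is contained in $\dom f$.

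\begin{cor}[Exact minimization]\label{cor:min}
Let $g$ be the sum of $f$ and an explicit separable convex function, and suppose that its finite values are polynomially bounded integers. Given $y\in\dom g$ and $X\subseteq V$, we can minimize $g$ over the points that agree with $y$ outside $X$ using $\tO(|X|^2)$ queries.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:move} to $g$ with $U=T=X$, make the move, and repeat until its gain is zero. The difference between the current and optimal values is an integer, and each repetition multiplies it by at most $1-1/\kappa$.
\end{proof}

\section{A cutting plane method with slowly moving queries}\label{sec:cut}

Fix inputs $x,p,\lambda,\tau$ as in Proposition~\ref{prop:round}. All moves and gains now refer to this $x$ and $p$. Let
\[
\Phi=L(x,p)+\lambda k(x)=\max_{z\in[0,\lambda]^n}L(x,p+z).
\]
A \emph{cut for $z$} is a point $y\in\dom f$ with $L(y,p+z)\le\Phi-\tau$. In particular, $x+\delta$ is a cut for $z$ whenever $\gain_z(\delta)\ge\tau$. Section~\ref{sec:layer} gives a procedure $\textsc{Separate}(z)$ that returns either a cut for $z$ or a price update satisfying \eqref{eq:update}.

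Let $\nu$ be the probability measure on $[0,\lambda]^n$ with density proportional to $\exp(-\|z\|_2^2/(2\lambda^2))$. Algorithm~\ref{alg:round} is the center of gravity method for this measure. The Gaussian weight limits how far the center can move.

\begin{algorithm}[tbh]
\caption{$\textsc{Round}(x,p,\lambda,\tau)$}\label{alg:round}
\begin{algorithmic}[1]
\State $P_0\gets[0,\lambda]^n$.
\For{$t=0,1,2,\ldots$}
  \State $z^{(t)}\gets$ the mean of $\nu$ conditioned on $P_t$.
  \State Call $\textsc{Separate}(z^{(t)})$. If it gives a price update, \Return it. Otherwise let $x_t$ be the cut.
  \If{$\max_{z\in P_0}\min_{s\le t}L(x_s,p+z)\le\Phi-\tau/2$}
    \State \Return the point constructed from $x_0,\ldots,x_t$ in Lemma~\ref{lem:auction}.
  \EndIf
  \State $P_{t+1}\gets\{z\in P_t:L(x_t,p+z)\ge\Phi-\tau\}$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{prop}[logconcave measures]\label{prop:logconcave}
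\leavevmode
\begin{enumerate}
\item \cite[Section 5]{LV07} A real random variable with a logconcave density and standard deviation $\sigma$ lies on each side of its mean with probability at least $1/e$. Its density is at most $1/\sigma$.
\item \cite{BL76} A Gaussian with any mean and covariance $\lambda^2I$, conditioned on a convex body, has covariance at most $\lambda^2I$.
\item \cite{LV07} An explicit logconcave density on a convex body with known inscribed and circumscribed balls can be sampled approximately in randomized polynomial time.
\end{enumerate}
\end{prop}

The analysis allows approximate means. It suffices that $z^{(t)}\in P_t$ and that, in every direction, $z^{(t)}$ is within a tenth of a standard deviation of the true mean $m^{(t)}$.

\begin{lem}[Few iterations and small displacement]\label{lem:stable}
Algorithm~\ref{alg:round} has $\tO(n)$ iterations. For any iterations $t_0<t_1<\cdots<t_r$,
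\[
\sum_{i=1}^r\|z^{(t_i)}-z^{(t_{i-1})}\|_2^2=\tO(n\lambda^2).
\]
If $x+\delta$ is returned as a cut, every later query point $z$ satisfies $\gain_z(\delta)\le\tau$.
\end{lem}
\begin{proof}
If iteration $t$ is executed, some $z\in P_0$ has $L(x_s,p+z)>\Phi-\tau/2$ for all $s<t$. Since $\|b(x_s)\|_1\le2nK$ and $\tau\ge\lambda$, the polytope $P_t$ contains a cube of side $\lambda/(4nK)$ with a corner at $z$. The density of $\nu$ varies by a factor of at most $e^{n/2}$. Hence
\[
\nu(P_t)\ge e^{-\Psi},\qquad\text{where }\Psi=n/2+n\ln(4nK).
\]
If iteration $t+1$ is also executed, then $b(x_t)\ne0$, and $P_{t+1}$ lies in a halfspace with $z^{(t)}$ on its boundary. By Proposition~\ref{prop:logconcave}(1), the cut removes at least a fraction $1/e-1/10>1/4$ of the measure. There are thus $O(\Psi)$ iterations.

For $s<t$, let $Z$ have law $\nu$ conditioned on $P_s$. The Hessian of $\zeta\mapsto\ln\mathbb E e^{\ip\zeta Z}$ is the covariance of a shifted Gaussian conditioned on $P_s$, so it is at most $\lambda^2I$. Together with Jensen's inequality on $P_t$, this gives
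\[
\frac{\nu(P_t)}{\nu(P_s)}\,e^{\ip\zeta{m^{(t)}-m^{(s)}}}\le\mathbb E e^{\ip\zeta{Z-m^{(s)}}}\le e^{\lambda^2\|\zeta\|_2^2/2}.
\]
Taking $\zeta=(m^{(t)}-m^{(s)})/\lambda^2$ yields
\[
\|m^{(t)}-m^{(s)}\|_2^2\le2\lambda^2\ln\frac{\nu(P_s)}{\nu(P_t)}.
\]
These bounds telescope to at most $2\lambda^2\Psi$. Each $z^{(t)}$ is within distance $\lambda/10$ of $m^{(t)}$, so the sum in the statement is $O(\lambda^2\Psi)$.

Finally, a later query point satisfies $L(x+\delta,p+z)\ge\Phi-\tau\ge L(x,p+z)-\tau$.
\end{proof}

\section{Finding a cut or a price update at a thin layer}\label{sec:layer}

We now construct $\textsc{Separate}(z)$. If $\ip z{b(x)}\le\lambda k(x)-\tau$, it returns $x$, which is a cut. Otherwise
\begin{equation}\label{eq:aligned}
\ip z{b(x)}>\lambda k(x)-\tau.
\end{equation}
The procedure then brings the certificates of Section~\ref{sec:cert} up to date and runs the search of Section~\ref{sec:search}.

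Recall that $d=\lambda/q$. The $\ell$ numbers $\rho=d,2d,\ldots,\lambda/2$ are called \emph{scales}. Set
\[
\gamma=\frac{\tau}{\lambda q^2},\qquad s_\rho=\frac{132\,\ell n\rho}{\lambda},\qquad R_\rho=\frac{q^2\lambda\rho}{8}.
\]
Both $d$ and $\gamma$ are positive integers.

\subsection{Certificates for long moves}\label{sec:cert}

Each scale stores an \emph{anchor} $z^\rho$, which is a query point of the current round. The scale is \emph{rebuilt} if it has no anchor yet or if $\|z-z^\rho\|_2^2\ge R_\rho$. A rebuild sets $z^\rho=z$. For each multiple $m$ of $\rho$ in $[-2\rho,\lambda+2\rho]$, it forms the disjoint sets
\[
U_{\rho,m}=\{v:\rho\le z^\rho_v-m\le13\rho\},\qquad T_{\rho,m}=\{v:\rho\le m-z^\rho_v\le13\rho\}.
\]
If $|U_{\rho,m}\cup T_{\rho,m}|>s_\rho$, this $m$ is skipped. Otherwise we find a move $\delta$ from $U_{\rho,m}$ to $T_{\rho,m}$ that maximizes
\begin{equation}\label{eq:capped}
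\gain_0(\delta)+d|\delta|\qquad\text{subject to }\|\delta\|_\infty\le\gamma.
\end{equation}
The mass is linear on these moves, so Corollary~\ref{cor:min} applies. Let $S=\gain_0(\delta)+(d+\rho)|\delta|$. The maximum in \eqref{eq:capped} is nonnegative, so $\rho|\delta|\le S$. There are two cases.
\begin{itemize}
\item If $S\ge2\tau$, the rebuild is interrupted and \textsc{Separate} returns $x+\delta$.
\item If $S<2\tau$, we store the \emph{certificate} $H_{\rho,m}=\{v:|\delta_v|=\gamma\}$.
\end{itemize}

\begin{lem}[An interruption gives a deep cut]\label{lem:deep}
If $S\ge2\tau$, then $x+\delta$ is a cut for $z$, and every later query point $z'$ satisfies $\|z'-z\|_2^2\ge R_\rho$.
\end{lem}
\begin{proof}
The values of $z$ on $U_{\rho,m}$ exceed those on $T_{\rho,m}$ by at least $2\rho\ge d+\rho$. Thus $\gain_z(\delta)\ge S$, and $x+\delta$ is a cut. By Lemma~\ref{lem:stable}, $\gain_{z'}(\delta)\le\tau\le S/2$, so $\ip{z'-z}{b(\delta)}\ge S/2$. Moreover,
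\[
\|b(\delta)\|_2^2\le2\|\delta\|_2^2\le4\gamma|\delta|\le4\gamma S/\rho.
\]
By Cauchy--Schwarz, $\|z'-z\|_2^2\ge S\rho/(16\gamma)\ge\tau\rho/(8\gamma)=R_\rho$.
\end{proof}

In particular, a scale whose rebuild was interrupted is rebuilt again before it is used.

\begin{lem}[Small certificates]\label{lem:cert}
Every stored certificate $H=H_{\rho,m}$ satisfies $|H|\le4q^2\lambda/\rho$. For every $a\in[0,d]^n$,
\[
\Gamma_a(U_{\rho,m}\setminus H,\ T_{\rho,m}\setminus H)\le2\tau.
\]
\end{lem}
\begin{proof}
We have $|H|\le2|\delta|/\gamma\le4\tau/(\rho\gamma)=4q^2\lambda/\rho$. Now drop the constraint $|\delta_v|\le\gamma$ from \eqref{eq:capped} for all $v\notin H$. These coordinates have $|\delta_v|\le\gamma-1$, so no new single exchange from $\delta$ becomes feasible. By Proposition~\ref{prop:facts}(2), $\delta$ is still optimal. Every move $\delta'$ from $U_{\rho,m}\setminus H$ to $T_{\rho,m}\setminus H$ is feasible for the relaxed problem. Hence $\gain_a(\delta')\le\gain_0(\delta')+d|\delta'|\le S<2\tau$.
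\end{proof}

\begin{lem}[Cost of the rebuilds]\label{lem:rebuild}
All rebuilds in a round together take $\tO(n^3/q^2)$ queries.
\end{lem}
\begin{proof}
Consecutive anchors of scale $\rho$ are at squared distance at least $R_\rho$. By Lemma~\ref{lem:stable}, this scale is rebuilt $\tO(n\lambda^2/R_\rho)=\tO(n\lambda/(q^2\rho))$ times. Each element belongs to at most $27$ of the sets $U_{\rho,m}\cup T_{\rho,m}$, and we process only those of size at most $s_\rho$. By Corollary~\ref{cor:min}, one rebuild takes $\tO(ns_\rho)=\tO(n^2\rho/\lambda)$ queries. Multiply the two bounds and sum over the scales.
\end{proof}

\subsection{Searching across a thin layer}\label{sec:search}

Suppose that no rebuild was interrupted in the current call. Every scale then has a completed rebuild and satisfies $\|z-z^\rho\|_2^2<R_\rho$. Since each index has two copies in $V$, the set $D_\rho=\{v:|z_v-z^\rho_v|>\rho\}$ satisfies
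\begin{equation}\label{eq:moved}
|D_\rho|\le2R_\rho/\rho^2\le q^2\lambda/\rho.
\end{equation}
For $0\le j<q$, \emph{layer $j$} is the interval $[jd,(j+1)d]$. Its neighborhood at scale $\rho$ is
\[
N_\rho(j)=\{v:|z_v-jd|\le16\rho\ \text{ or }\ |z^\rho_v-jd|\le16\rho\}.
\]
The layer is \emph{thin} if $|N_\rho(j)|\le s_\rho$ for every scale.

\begin{lem}[A thin layer exists]\label{lem:thin}
At least one layer is thin.
\end{lem}
\begin{proof}
An element belongs to $N_\rho(j)$ for at most $66\rho/d$ values of $j$. The average of $|N_\rho(j)|$ over $j$ is therefore at most $2n\cdot66\rho/(dq)=s_\rho/\ell$. So some $j$ has $\sum_\rho|N_\rho(j)|/s_\rho\le1$.
\end{proof}

\begin{lem}[Thin layer search]\label{lem:search}
With $\tO(n^2/q^2+nq^2)$ further queries, we can find a cut for $z$ or a price update satisfying \eqref{eq:update}.
\end{lem}
\begin{proof}
Choose a thin layer $j$, which takes no queries. Define
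\[
a_i=\min\{\max\{z_i-jd,0\},d\},\qquad U=\{v:z_v>jd\},\qquad T=\{v:z_v<(j+1)d\}.
\]
Then $U=\{v:a_v>0\}$ and $T=\{v:a_v<d\}$. We have $z-a\ge jd$ on $U$ and $z-a\le jd$ on $T$. The coordinates of a move sum to zero, so
\begin{equation}\label{eq:downhill}
\gain_z(\delta)\ge\gain_a(\delta)\quad\text{for every move $\delta$ from $U$ to $T$.}
\end{equation}

\emph{Decomposition by scale.} For each scale $\rho$, and also for $\rho=\lambda$, let $c_\rho$ be the largest multiple of $\rho$ that is at most $jd$. The layer lies in $[c_\rho,c_\rho+\rho]$. Let $U_\rho$ and $T_\rho$ consist of the elements of $U$ and $T$ with $z_v\in[c_\rho-4\rho,c_\rho+5\rho]$. These sets grow with $\rho$, and $U_\lambda=U$ and $T_\lambda=T$. Lemma~\ref{lem:gain}(1) gives
\begin{equation}\label{eq:shell}
\Gamma_a(U_{2\rho},T_{2\rho})\le\Gamma_a(U_\rho,T_\rho)+\Gamma_a(U_{2\rho}\setminus U_\rho,T_{2\rho})+\Gamma_a(U_\rho,T_{2\rho}\setminus T_\rho).
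\end{equation}
Call the last two pairs of sets the \emph{far pairs} of scale $\rho$.

Write $c=c_\rho$, and note that $c_{2\rho}\in\{c-\rho,c\}$. For the first far pair, the values of $z$ on the two sets lie in $(c+5\rho,c+10\rho]$ and $[c-9\rho,c+\rho)$; let $m=c+3\rho$. For the second, they lie in $(c,c+5\rho]$ and $[c-9\rho,c-4\rho)$; let $m=c-2\rho$. In both cases $|m-jd|\le3\rho$, and the far pair $(U',T')$ satisfies
\[
2\rho\le z_v-m\le12\rho\ \text{ on }U',\qquad2\rho\le m-z_v\le12\rho\ \text{ on }T'.
\]
Consequently $U'\setminus D_\rho\subseteq U_{\rho,m}$ and $T'\setminus D_\rho\subseteq T_{\rho,m}$. The four sets $U',T',U_{\rho,m},T_{\rho,m}$ all lie in $N_\rho(j)$. Since the layer is thin, $m$ was not skipped, and $H_{\rho,m}$ is available.

Let $A=H_{\rho,m}\cup D_\rho$. By Lemma~\ref{lem:cert} and \eqref{eq:moved}, $|A|\le5q^2\lambda/\rho$. Lemmas~\ref{lem:gain}(1) and~\ref{lem:cert} give
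\begin{equation}\label{eq:far}
\Gamma_a(U',T')\le\Gamma_a(U'\cap A,T')+\Gamma_a(U',T'\cap A)+2\tau.
\end{equation}

\emph{The searches.} Apply Lemma~\ref{lem:move} with $w=a$ to $(U_d,T_d)$. For each of the $2\ell$ far pairs, apply it also to the two pairs on the right of \eqref{eq:far}. The first search takes $\tO(s_d^2)=\tO(n^2/q^2)$ queries. Each of the others takes $\tO(|A|s_\rho)=\tO(nq^2)$. If a search finds a move with $\gain_a(\delta)\ge\tau$, return $x+\delta$. It is a cut by \eqref{eq:downhill}.

\emph{The price update.} Otherwise, each of the $4\ell+1$ searched pairs has $\Gamma_a<\kappa\tau$. Summing \eqref{eq:shell} over the scales and using \eqref{eq:far}, we obtain
\[
\Gamma_a(U,T)\le(4\ell+1)\kappa\tau+4\ell\tau\le9\ell\kappa\tau.
\]
By Lemma~\ref{lem:gain}(2), $E(x,p+a)\le E(x,p)+9\ell\kappa\tau$. Since $z-a\in[0,\lambda-d]^n$, equations \eqref{eq:box} and \eqref{eq:aligned} give
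\[
\ip a{b(x)}\ge\ip z{b(x)}-(\lambda-d)k(x)>dk(x)-\tau.
\]
Rounding $a$ down to integers lowers this inner product by at most $k(x)\le\tau$. It changes the gain of any move by at most its mass, which is at most $2nK\le\tau$. Thus $\lfloor a\rfloor$ satisfies \eqref{eq:update}, and we return it.
\end{proof}

\section{Completing a round}\label{sec:round}

\subsection{Rounding with an auction}

\begin{lem}[Rounding]\label{lem:auction}
Suppose that $\max_{z\in[0,\lambda]^n}\min_sL(x_s,p+z)\le\Phi-\tau/2$. With $\tO(n^3/q^2)$ queries, we can find $x'\in\dom f$ such that $L(x',p)+\lambda k(x')\le\Phi-\tau/4$.
\end{lem}
\begin{proof}
By linear programming duality and \eqref{eq:box}, we can compute convex weights $\omega_s$ such that $\bar x=\sum_s\omega_sx_s$ and $\bar L=\sum_s\omega_sL(x_s,p)$ satisfy
\[
\bar L+\lambda k(\bar x)\le\Phi-\tau/2.
\]
Let $Q$ be the set of points of $\dom f$ between $\lfloor\bar x\rfloor$ and $\lceil\bar x\rceil$. By Proposition~\ref{prop:facts}(4), for every $\pi\in\R^V$,
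\begin{equation}\label{eq:cube}
\min_{y\in Q}\{L(y,p)+\ip\pi y\}\le\bar L+\ip\pi{\bar x}.
\end{equation}

\emph{The auction.} We maintain a vector $\pi$, initially zero, and a minimizer $x'$ of the left side of \eqref{eq:cube}. To initialize $x'$, add to $L(\cdot,p)$ a large multiple of the $\ell_1$ distance to the box $[\lfloor\bar x\rfloor,\lceil\bar x\rceil]$ and apply Corollary~\ref{cor:min}. Any integer multiple exceeding the range of $L(\cdot,p)$ suffices.

Let $\varepsilon=\lambda/\lceil4n\lambda/\tau\rceil$. While some index $i$ has $b_i(x')>0$ and $\min\{\pi_{(i,1)},\pi_{(i,2)}\}<\lambda$, raise the smaller of these two entries by $\varepsilon$, breaking ties arbitrarily, and update $x'$.

After $\pi_u$ is raised, a minimizer can be found among $x'$ and the points $x'-e_u+e_v$. To see this, let $y$ be a new minimizer. If $y_u\ge x'_u$, then $x'$ is still optimal. Otherwise $y_u=x'_u-1$, and the exchange axiom gives points $x'-e_u+e_v$ and $y+e_u-e_v$ in $Q$. The second agrees with $x'$ at $u$, so it is no better than $x'$. Hence the first is no worse than $y$.

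Each raise therefore takes $O(n)$ queries. There are at most $2n\lambda/\varepsilon=O(n^2/q^2)$ raises, because $\tau\ge\lambda q^2$.

\emph{The final value.} A raise at $i$ lowers $b_i(x')$ by at most one and lowers no other entry of the imbalance. So an index whose price has been raised never has negative imbalance afterwards. At the end, put $z_i=\min\{\pi_{(i,1)},\pi_{(i,2)}\}$. Then $z_i=\lambda$ where $b_i(x')>0$ and $z_i=0$ where $b_i(x')<0$, so $\ip z{b(x')}=\lambda k(x')$. The two prices of each index differ by at most $\varepsilon$, and $\|\bar x-x'\|_\infty\le1$. By \eqref{eq:cube},
\[
L(x',p)\le\bar L+\ip\pi{\bar x-x'}\le\bar L+\ip z{b(\bar x)-b(x')}+\varepsilon n\le\bar L+\lambda k(\bar x)-\lambda k(x')+\tau/4.\qedhere
\]
\end{proof}

\subsection{Analysis of the number of queries}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Algorithm~\ref{alg:round} returns the price update of Lemma~\ref{lem:search} or the point of Lemma~\ref{lem:auction}. The latter has the required property because $L(\cdot,p)$ and $E(\cdot,p)$ differ by a constant. There are $\tO(n)$ calls to \textsc{Separate} by Lemma~\ref{lem:stable}. Their searches take $\tO(n^3/q^2+n^2q^2)$ queries in total. The rebuilds and the auction take $\tO(n^3/q^2)$ by Lemmas~\ref{lem:rebuild} and~\ref{lem:auction}. Since $q=\Theta(n^{1/4})$, the sum is $\tO(n^{5/2})$.
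\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output is optimal by Lemma~\ref{lem:extreme} and Proposition~\ref{prop:ssp}. There are at most $B$ phases. Each has one minimization costing $\tO(n^2)$ queries and, by Lemma~\ref{lem:phase}, $\tO(q)$ rounds. The second stage starts with excess $\tO(q^3)$. The total number of queries is
\[
\tO\bigl(qn^{5/2}+q^3n^2\bigr)=\tO(n^{11/4}).
\]
With exact means in Algorithm~\ref{alg:round}, the algorithm is deterministic. Every other step takes polynomial time. Each $P_t$ is an explicit polytope, and the linear program in the stopping test supplies a cube of side $\lambda/(4nK)$ inside it. By Proposition~\ref{prop:logconcave}(3), we can therefore sample from $\nu$ conditioned on $P_t$ in polynomial time. The average of polynomially many samples lies in $P_t$ and, with high probability, has the accuracy required in Section~\ref{sec:cut}. A union bound over all iterations gives the randomized implementation.
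\end{proof}

\subsection{Consequences}\label{sec:apps}

\textbf{Submodular flows.} In M-convex submodular flow, we minimize the cost of an integer flow in an explicit network with $n$ nodes plus an M-convex function $f_1$ of its boundary. Assume finite integer capacities and integer convex arc costs. The least cost $f_2(y)$ of a flow with boundary $y$ is M-convex \cite{Mur03} and can be computed without the oracle. Theorem~\ref{thm:main} therefore solves a feasible instance with $\tO(n^{11/4})$ evaluations of $f_1$, however dense the network is.

Minimum cost submodular flow is the case of linear arc costs in which $f_1$ is the indicator of the integer points of an integral base polytope. Apart from evaluations at points known to be feasible, each of our queries has the form $y+t(e_v-e_u)$ with $y$ known to be feasible. One exchange capacity, which is the largest feasible $t$, answers such a query. So $\tO(n^{11/4})$ exchange capacities suffice. This oracle differs from the evaluation oracle for the submodular function, with which $\tO(n^2)$ queries suffice \cite{LSW15}.

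\textbf{Markets.} An M$^\natural$-convex function becomes M-convex when the coordinate $-\sum_ix_i$ is appended, so Theorem~\ref{thm:main} also holds for two M$^\natural$-convex functions. Strong substitutes valuations are M$^\natural$-concave. For a market with $n$ goods and a constant number of buyers with such integer valuations, let $f_1$ be the direct sum of the negated valuations and let $f_2$ be the indicator of the allocations that exhaust the supply. We obtain a welfare maximizing allocation with $\tO(n^{11/4})$ value queries, with polylogarithmic dependence on the supplies and the values.

\end{document}
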